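# Exact negativity radius and last entangled mode of massless harmonic lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how far vacuum entanglement reaches between two intervals of $\ell$ sites in the massless harmonic chain and its Lifshitz generalizations. For dynamical exponents $0<z<4$, $z\neq2$, we prove that the negativity radius is $\gamma(z)\ell^2+O(\ell)$ and determine $\gamma(z)$ exactly. In the relativistic chain, $1/\gamma$ is the first zero of the Bessel function $Y_0$. For $0<z\le1$ and $z=3$, we prove that the participation profile of the last entangled pair tends to a Gaussian of variance $\ell/(8\sqrt2)$, independently of $z$. The quadratic law and the common profile were previously numerical observations. For every $z>0$, we also show that the negativity has a massless limit, which for separated intervals is bounded independently of the lattice spacing.

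## 1 Introduction

At what distance do two regions of a lattice vacuum lose their entanglement, and which degrees of freedom hold it last? Correlation functions alone do not answer these questions, since they persist at all separations. The logarithmic negativity, an upper bound on distillable entanglement [1], instead vanishes beyond a finite separation called the negativity radius [2,3].

**Infrared behavior of the negativity.** Lezgi and Mollabashi [4] proved that the negativity of fixed finite regions in a Lifshitz chain stays bounded as the mass vanishes. Their bound does not give convergence and is not uniform in the lattice spacing. In the continuum, exact negativities are now known for the chiral current [5], the derivative observables of the relativistic scalar [6], and the Dirac theory [7]. These are positive at every separation, so they do not locate the lattice threshold.

**Range and shape of long-distance entanglement.** Klco and Savage found numerically that the radius grows as $\gamma\ell^2$, with fitted values $\gamma=1.118(1)$ [8] and $1.114(2)$ [3]. They also noticed an approximately Gaussian envelope of the relevant eigenvector in two dimensions [8]. Gao and Klco reduced the relativistic problem to one reflection sector and showed that vanishing negativity implies separability there [9]. Reference [4] observed the quadratic law for $z=\frac12,1,3$. For the same exponents it found a collapse of the long-distance participation profiles, and it left both observations as open analytical problems. The general finite-range theorem of Ref. [10] concerns gapped spin systems and does not apply here.

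**Setting and main results.** We take two intervals of $\ell$ sites, with $d$ sites between them, and remove the mass before increasing $\ell$.

1. **Massless limit.** For every $z>0$ the negativity converges to a limit $\mathcal E_0$, which obeys a bound depending only on $z$ and $d/\ell$.
2. **Exact entanglement range.** For $0<z<4$, $z\ne2$, the radius is $\gamma(z)\ell^2+O(\ell)$. The coefficient is fixed by an explicit compact operator, and $\gamma(1)=1/y_{0,1}\approx1.1191$.
3. **Universal participation.** For $0<z\le1$ and $z=3$, the last entangled pair has the limiting profile $P_x\propto e^{-4\sqrt2x^2/\ell}$.

The method expresses the entanglement criterion through Müntz polynomials, which are sums of real powers. We use their classical orthogonality theory [11] and a comparison of weights modeled on Lubinsky's approach to edge universality [12].

Section 2 derives the criterion and states the range. Section 3 describes the last mode, and Section 4 discusses what remains open. The appendices contain the detailed proofs.

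## 2 Massless Logarithmic Negativity and Its Range

### 2.1 The massless limit

The infinite chain has dispersion $\omega_m(k)=(m^{2z}+|2\sin\frac k2|^{2z})^{1/2}$. Let $G$ and $H$ be twice the field and momentum covariances on $A\cup B$, so that their symbols are $1/\omega_m$ and $\omega_m$. Partial transposition (PT) reverses the sign of the off-diagonal blocks of $H$, giving $H^\Gamma$. If $\nu_j^2$ are the eigenvalues of $GH^\Gamma$, then [2]

$$\mathcal E=\sum_j\max(0,-\log\nu_j).$$

We write $G[u]=u\cdot Gu$, and similarly for other forms.

As $m\downarrow0$, $H$ tends to a positive definite matrix. The form $G$ increases, so $G^{-1}$ decreases to a matrix $W\ge0$. Hence the $\nu_j^{-2}$ converge to the eigenvalues of $(H^\Gamma)^{-1}W$, and $\mathcal E$ has a finite limit $\mathcal E_0$. The uncertainty relation gives $W\le H$.

From now on $m=0$, and $G[u]$ may be infinite. For all $u$ we have $2u\cdot v-G[u]\le W[v]$. Fatou's lemma, applied to the positive-mass maximizers $G^{-1}v$, gives equality at $u=Wv$. Therefore $\mathcal E_0>0$ exactly when

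$$Q(u,v)=G[u]+H^\Gamma[v]+2u\cdot v \tag{1}$$

takes a negative value. A PT mode satisfies $u=\nu Wv$ and $H^\Gamma v=\nu u$. If $\nu<1$, it has $Q(u,-v)<0$.

Label the sites of $A$ by $x=-\frac{\ell-1}2,\dots,\frac{\ell-1}2$, and those of $B$ by reflection. Set

$$\hat v(k)=\sum_xv_xe^{-ikx},\quad D=d+\ell,\quad n=\lfloor z/2\rfloor,\quad S=|\sin\tfrac{\pi z}2|,\quad \hat\kappa=2\sinh\tfrac\kappa2 .$$

For $d+1>z/2$, pushing the momentum contour $(0,2\pi)$ to $+i\infty$ gives $H_{AB}=-(-1)^nT$, where

$$T[v]=\frac S\pi\int_0^\infty e^{-\kappa D}\hat\kappa^{z}\,\hat v(i\kappa)^2\,d\kappa\ge0. \tag{2}$$

As in Ref. [9], we split the problem by reflection parity. On vectors $(v,(-1)^nv)/\sqrt2$ we have $H^\Gamma=H_A+T\ge H\ge W$, so this sector carries no negativity. In the other sector, $H^\Gamma=H_A-T$ and $W\le H_A+T$. Thus

$$\mathcal E_0\le\sum_j\operatorname{artanh}t_j, \tag{3}$$

where $t_j$ are the eigenvalues of $H_A^{-1}T$. Appendix A deduces that, for all $z,\theta>0$,

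$$\boxed{\ \mathcal E_0\le C(z,\theta)\,(\ell/d)^{1+z}\qquad\text{whenever } d\ge\max(z,\theta\ell).\ } \tag{4}$$

This bound is unchanged when the lattice is refined at fixed physical geometry.

### 2.2 An exact entanglement criterion

Now let $0<z<4$, $z\neq2$, and $d\ge1$, and restrict to the sector that carries negativity. For $z<2$, $G[u]$ is finite for every $u\in\mathbb R^\ell$. For $z>2$, it is finite exactly when $\hat u(0)=0$. In both cases the admissible vectors satisfy

$$\omega^{-1}|\hat u|^2=k^{2\delta-1}\big(a+O(k^2)\big),\qquad \delta=n+\tfrac{1-z}2\in(-\tfrac12,\tfrac12),$$

for some $a\ge0$, and $S=\cos\pi\delta$.

We define finite parts by $\mathrm{f.p.}\int_0^\varepsilon k^{2\delta-1}dk=\varepsilon^{2\delta}/2\delta$, or $\log\varepsilon$ if $\delta=0$. Cut off the integral for $G$ at $|k|=\varepsilon$ and deform its cross term as in Eq. (2). The two quarter circles contribute $a\varepsilon^{2\delta}(1-S)/(2\pi\delta)+o(1)$, which is $o(1)$ when $\delta=0$. This is the term needed to complete both integrals to finite parts, so

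$$\pi Q=\mathrm{f.p.}\!\int_0^\pi\big|\omega^{-1/2}\hat u+\omega^{1/2}\hat v\big|^2dk-S\;\mathrm{f.p.}\!\int_0^\infty e^{-\kappa D}\big[\hat\kappa^{-z}\hat u(i\kappa)^2+\hat\kappa^{z}\hat v(i\kappa)^2\big]d\kappa. \tag{5}$$

We use Eq. (5) for real $D\ge\ell+1$. Its $D$-derivative is a convergent positive integral. Once the negativity vanishes, it therefore cannot reappear at larger separation.

Introduce indices $p=(j,\pm)$ with exponents $\alpha_p=j+\frac{1\pm z}2$. Put $s=\sin\frac k2$, $\eta_j=(-1)^{\lfloor j/2\rfloor}$ and $\chi_j=(\ell-1-j)\bmod2$. The admissible pairs have unique expansions with real coefficients $c_p$:

$$\left.\begin{matrix}2^{-z/2}\hat u\\ 2^{z/2}\hat v\end{matrix}\right\}=\sum_{j<\ell}\ell^{2\alpha_p}c_p\,\eta_j(-is)^j\cos^{\chi_j}\tfrac k2 .$$

Here $u$ uses the *type* $-$ with $j\ge n$, and $v$ uses the type $+$ with $j\ge0$. We call the parity of $j$ the *class* of $p$. The index $o=(n,-)$ has exponent $\delta$.

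Equation (5) becomes $\frac\pi2Q=N-M$, where $M$ comes from the second integral and

$$N[c]=\sum_{\rm classes}\mathrm{f.p.}\!\int_0^{\ell^2}\Big(\sum_pc_py^{\alpha_p}\Big)^2(1-s^2)^{\chi-1/2}\frac{dy}y,\qquad y=\ell^2s. \tag{6}$$

In $M$ we use the variable $y=\ell^2\kappa/2$. When $\delta=0$, the two rescalings shift the finite parts equally. Only the $(o,o)$ entries need a finite part.

### 2.3 Quadratic law for the negativity radius

The form $N$ is independent of $D$, and $M$ contains the factor $e^{-y/w}$ with

$$w=\ell^2/(2D).$$

Appendix B proves that, at fixed $w$, $N^{-1}M$ converges with error $O(1/\ell)$ to an explicit compact operator $KM_w$. Its largest eigenvalue crosses $1$ at a unique point $w_z$, and does so with positive slope.

It follows that, for $0<z<4$, $z\ne2$, and all large $\ell$, the separations $d\ge1$ with $\mathcal E_0>0$ are exactly those with $d\le d_*$, where

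$$\boxed{\ d_*=\gamma(z)\,\ell^2+O(\ell),\qquad \gamma(z)=\frac1{2w_z}.\ } \tag{7}$$

Appendix C reduces the coefficient to Bessel functions in three cases. Let $y_{0,1}$ and $j_{0,1}$ be the first positive zeros of $Y_0$ and $J_0$.

- For $z=1$,
$$\gamma(1)=1/y_{0,1}. \tag{8}$$
- For $z=3$, $X=1/\gamma(3)$ is the unique root in $(0,j_{0,1})$ of
$$\tfrac\pi2XJ_1(X)Y_0(X)=\sin^2X. \tag{9}$$
- For $0<z<1$, $w_z$ is the value of $w$ at which the following kernel has norm one on $L^2(0,w)$:
$$\frac{(I_z+I_{-z}+J_z+J_{-z})(2\sqrt{tt'})}{2\sin(\pi z/2)}. \tag{10}$$

These formulas can be compared with the radii published in Ref. [4] for $m=10^{-6}$. The last column extrapolates those two values of $d_*/\ell^2$ linearly in $1/\ell$.

| $z$ | $\gamma(z)$ from Eqs. (8)–(10) | Radii of Ref. [4], $\ell=50,100$ | Extrapolation |
|---|---|---|---|
| $1/2$ | 1.70 | 4138, 16720 | 1.69 |
| $1$ | 1.119 | 2723, 11041 | 1.119 |
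| $3$ | 0.519 | 1241, 5079 | 0.519 |

## 3 Mode Structure at the Negativity Sphere

The participation function of a canonical pair is $P_x=u_xv_x/(u\cdot v)$ [13]. Let $0<z\le1$ or $z=3$, and set $d=d_*$. Appendix D proves that, for large $\ell$, exactly one PT eigenvalue contributes to the negativity. Both components of its mode satisfy

$$u_x,\ v_x\ \propto\ (-1)^{\lfloor x\rfloor}e^{-2\sqrt2\,x^2/\ell}, \tag{11}$$

with relative error tending to zero in Euclidean norm. By the Cauchy–Schwarz inequality,

$$\boxed{\ \lim_{\ell\to\infty}\sum_x\Big|P_x-\Big(\frac{4\sqrt2}{\pi\ell}\Big)^{1/2}e^{-4\sqrt2\,x^2/\ell}\Big|=0.\ } \tag{12}$$

In momentum space, $\sum_xP_xe^{-ikx}=e^{-\ell k^2/(16\sqrt2)}+o(1)$ uniformly for $|k|\le\pi$. The conclusion holds for every pair with $Q<0$ at $d_*$, so any pair that detects the last entanglement through Eq. (1) has this shape.

The proof also shows why the range depends on $z$ while the profile does not. The threshold is set by coefficients $c_p$ of bounded degree $j$, which feel the offsets $\pm z/2$ in the exponents. The spatial profile is set by degrees $j=\ell/\sqrt2+O(\sqrt\ell)$, where these offsets are negligible.

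## 4 Conclusions and discussion

We have derived the range of lattice vacuum entanglement and the shape of its last carrier from the single criterion (5).

- **Infrared limit.** The negativity converges as the mass is removed, and Eq. (4) bounds the limit independently of the cutoff.
- **Entanglement range.** The quadratic law holds with an exact coefficient and an $O(\ell)$ error.
- **Role of the zero mode.** For $z=1$, imposing $\sum_xu_x=0$ moves the limiting threshold $2w$ from $y_{0,1}$ to $j_{0,1}$ (Appendix C). The latter zero also governs the continuum decay rate of Ref. [6], where the zero mode is excluded.
- **Universality.** The common profile is the Gaussian (12), for a set of exponents that includes all three compared in Ref. [4].

Our argument does not give the radius for $z>4$, where the admissible field smearings depend on $D$. It also leaves open the profile for the remaining exponents and at fixed $d/d_*<1$.

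## Appendix A: A bound independent of the lattice spacing

In all appendices, $C$ denotes a positive constant independent of $\ell$, $d$ and the indices.

**Trace estimate.** If $f$ is supported on $L$ consecutive sites, then $|\hat f|^2\le L\|f\|^2$. At most half of $\|f\|^2$ therefore comes from $|k|<\pi/2L$, and

$$H[f]\ge L^{-z}\|f\|^2/C. \tag{A1}$$

In Eq. (2), use $\sum_xe^{2\kappa x}\le\ell e^{\kappa(\ell-1)}$ and $\hat\kappa\le\kappa e^{\kappa/2}$. For $d\ge z$ this gives $\operatorname{tr}T\le C\ell d^{-1-z}$. Hence $\sum_jt_j\le C(\ell/d)^{1+z}$.

**Largest eigenvalue.** Take $L=2\ell+d$. By Eq. (A1), $H[f]$ is comparable on $A\cup B$ to $\int(|k|+1/L)^z|\hat f|^2dk$. Multiplication by $e^{iqx/L}$ increases this integral by at most a factor $(1+|q|)^z$. By Fourier superposition, multiplication by a fixed smooth bump function of $x/L$ is uniformly bounded in the $H$-norm.

For $d\ge\theta\ell$, a translate of a bump depending only on $\theta$ equals $1$ on $A$ and $0$ on $B$. Applying it to $(v,\pm v)$ gives $H_A\le C(H_A-T)$, so $t_j\le1-1/C$. Equation (3) now implies Eq. (4).

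## Appendix B: Proof of the quadratic law

**Coefficient space.** Let $\mathcal X$ be the Hilbert space with norm $\|c\|^2=\sum_p j!^3c_p^2$. We regard forms as maps $\mathcal X\to\mathcal X^*$ and inverse forms as maps $\mathcal X^*\to\mathcal X$, padding finite matrices with zeros. We add the same term $hc_o^2$ to $N$ and $M$, with a constant $h$ chosen below.

A *truncation at $L$* keeps the indices of each type up to some $j$ within $5$ of $L$. We assume $\tau=L/\ell\in[\frac12,2]$. Let $N_L$ be the form (6), including $hc_o^2$, on such a truncation. Let $\mathsf C_L$ be the same form with the weight $(1-s^2)^{\chi-1/2}$ replaced by $1$. Both are block diagonal in the class.

**Inversion for constant weight.** In one class, the exponents other than $\delta$ form two disjoint progressions of step $2$. Let $a_\pm$ be their first terms and $b_\pm$ their first omitted terms. Define

$$\mathcal B_L(\zeta)=\ell^{2\zeta}\prod_{p\ne o}\frac{\alpha_p-\zeta}{\alpha_p+\zeta}=\mathcal B(\zeta)\prod_\pm\Big(\frac\ell2\Big)^{\zeta}\frac{\Gamma(\frac{b_\pm-\zeta}2)}{\Gamma(\frac{b_\pm+\zeta}2)},\qquad \mathcal B(\zeta)=\prod_\pm2^\zeta\frac{\Gamma(\frac{a_\pm+\zeta}2)}{\Gamma(\frac{a_\pm-\zeta}2)}. \tag{B1}$$

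Let $R_p$ be the residue of $\mathcal B_L$ at $-\alpha_p$, with $R_o=0$. In the class of $o$, put

$$\beta=\mathcal B_L(\delta),\qquad f_o=1,\qquad f_p=-\frac{\beta R_p}{\alpha_p-\delta},\qquad \sigma=h+\frac{\beta^2}{2\delta},$$

with $\sigma=h+\mathcal B_L'(0)$ if $\delta=0$. In the other class put $f=0$. Comparing residues gives

$$\sum_{p\ne o}\frac{\ell^{2(\zeta+\alpha_p)}R_p}{(\zeta+\alpha_p)(\alpha_p+\alpha_q)}=\frac{\mathcal B_L(\zeta)}{\alpha_q-\zeta}\quad(q\neq o),\qquad \sum_p\frac{\ell^{2(\zeta+\alpha_p)}f_p}{\zeta+\alpha_p}=\frac{\beta\mathcal B_L(\zeta)}{\zeta+\delta},$$

where the second identity refers to the class of $o$. Evaluating these at the exponents shows that, in each class,

$$(\mathsf C_L^{-1})_{pq}=\frac{R_pR_q}{\alpha_p+\alpha_q}+\frac{f_pf_q}\sigma . \tag{B2}$$

The first term is absent if $p$ or $q$ is $o$.

For $\sigma>0$, this says that $\mathsf C_L[c]$ is the minimum of $\sigma\xi^2+\|\phi_0\|^2+\|\phi_1\|^2$ over representations

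$$c_p=\xi f_p+R_p\int_0^1t^{\alpha_p-1}\phi_{j\bmod2}(t)\,dt,\qquad \phi_0,\phi_1\in L^2\big((0,1),dt/t\big). \tag{B3}$$

**Large-$\ell$ limit.** Let $\rho_p$ be the residues of $\mathcal B$, with $\rho_o=0$. The reflection formula and Stirling's formula give $|\rho_p|\asymp(e/\alpha_p)^{2\alpha_p}$ for $p\ne o$. The sign is eventually constant along each progression.

For $|\alpha|\le L/2$,

$$\log\frac{\Gamma(\frac{b_\pm+\alpha}2)}{\Gamma(\frac{b_\pm-\alpha}2)}=\alpha\log\frac L2+O\Big(\frac{(1+|\alpha|)^2}L\Big).$$

For the larger retained exponents, the ratio has modulus at most $(CL)^\alpha$. For all larger exponents, retained or not, $1\le C2^j/\ell$. Therefore, for every $p$,

$$|R_p-\tau^{2\alpha_p}\rho_p|\le \frac{C^{j+1}}{\ell\,j!^2}. \tag{B4}$$

Likewise, $\beta$ and $\sigma$ are within $O(1/\ell)$ of the values obtained by replacing $\mathcal B_L$ with $\tau^{-2\zeta}\mathcal B$. We fix $h$ so that $\sigma\ge1$ throughout.

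Let $K_\tau$ be the right side of Eq. (B2) after this replacement, and let $K=K_1$. These operators are Hilbert–Schmidt, and $\|\mathsf C_L^{-1}-K_\tau\|=O(1/\ell)$. Direct differentiation gives, in each class,

$$\partial_\tau K_\tau\big|_{\tau=1}=2gg^T,\qquad g=\rho-\beta f/\sigma, \tag{B5}$$

where $\beta$, $f$ and $\sigma$ take their limiting values.

**Restoring the lattice weight.** Let $E$ denote multiplication by $1-s^2$. It raises the truncation by two and preserves $c_o$. On the indices in use, $\|E-1\|\le C\ell^{-4}\ell^3=C/\ell$.

All weights below are $1+O(s^2)$, so inequalities between them pass to the finite parts. Comparing weights and using $N^{-1}[\mu]=\sup_c(2\mu\cdot c-N[c])$, we obtain

$$\begin{aligned}\chi=0:&\quad N_L\ge\mathsf C_L,\quad E^TN_LE\le\mathsf C_{L-2}&&\Rightarrow\quad E\mathsf C_{L-2}^{-1}E^T\le N_L^{-1}\le\mathsf C_L^{-1},\\ \chi=1:&\quad E^T\mathsf C_{L+2}E\le N_L\le\mathsf C_L&&\Rightarrow\quad \mathsf C_L^{-1}\le N_L^{-1},\quad EN_L^{-1}E^T\le\mathsf C_{L+2}^{-1}.\end{aligned} \tag{B6}$$

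In both cases $N_L>0$ and

$$\|N_L^{-1}-K_\tau\|=O(1/\ell). \tag{B7}$$

**The cross-region form.** For $p=(j,\pm)$ and $q=(j',\pm)$ of the same type, define

$$(M_w)_{pq}=S\eta_j\eta_{j'}\,\mathrm{f.p.}\!\int_0^\infty e^{-y/w}y^{\alpha_p+\alpha_q-1}dy=S\eta_j\eta_{j'}\Gamma(\alpha_p+\alpha_q)w^{\alpha_p+\alpha_q}. \tag{B8}$$

For $\delta=0$ the $(o,o)$ integral is $\log w-\gamma_E$, with $\gamma_E$ Euler's constant. We again add $h$ to the $(o,o)$ entry. Entries between different types vanish.

The exact $M$ has the extra factor $(\sinh\vartheta/\vartheta)^{\alpha_p+\alpha_q-1}\cosh^{\chi_j+\chi_{j'}}\vartheta$ in the integrand, where $\vartheta=y/\ell^2$. This factor differs from $1$ by at most $C\ell^{-3}y^2e^{Cy/\ell}$. The entries of $M-M_w$ are thus bounded by $\ell^{-3}C^{j+j'+1}j!\,j'!$. Hence, locally uniformly in $w>0$,

$$\|M-M_w\|=O(\ell^{-3}). \tag{B9}$$

**The limiting threshold.** Let $\lambda(w)$ be the top of the spectrum of $KM_w$. Its position relative to $1$ is determined by

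$$Q_\infty=\sigma\xi^2+\|\phi_0\|^2+\|\phi_1\|^2-M_w[c],$$

with $c$ given by the limit of Eq. (B3). This form does not depend on $h$.

As $w\to0$, the matrix (B8) tends to zero in norm except possibly for its $(o,o)$ entry. If $\delta>0$, that entry also tends to zero, and $\sigma-h>0$. If $\delta\le0$, it tends to $-\infty$. In either case $\lambda(w)<1$ for small $w$.

For large $w$, take $\xi=\phi_1=0$ and $\phi_0=t$. The type $+$ part of $M_w[c]$ is $S\int e^{-y/w}y^zV(y^2)^2dy$, where $V\not\equiv0$ is entire of order at most $\frac14$. Suppose this stayed bounded as $w\to\infty$. Then $Y^{-1}\int_0^YV^2$ would be an entire function of order below $\frac12$ tending to zero along a ray. It would vanish identically by the Phragmén–Lindelöf theorem, a contradiction. Thus $\lambda(w)\to\infty$.

Finally, $M_w$ is analytic in $w$, and $\partial_wM_w[c]>0$ for $c\ne0$. By analytic perturbation theory [14], the finitely many eigenvalue branches through $1$ have positive slope. There is therefore a unique $w_z$ with $\lambda(w_z)=1$, and $|\lambda(w)-1|\ge|w-w_z|/C$ near it.

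**Return to finite $\ell$.** Let $\lambda_\ell(w)$ be the top of the spectrum of $N^{-1}M$, so that $Q\ge0$ exactly when $\lambda_\ell\le1$. Identify $\mathcal X$ with its dual. For $\zeta>\lambda$,

$$(\zeta-KM_w)^{-1}=\zeta^{-1}\big[1+K^{1/2}(\zeta-K^{1/2}M_wK^{1/2})^{-1}K^{1/2}M_w\big].$$

For bounded $\zeta$ this has norm at most $C/[\zeta(\zeta-\lambda)]$. If $\lambda_\ell>\lambda$, it follows that

$$\lambda_\ell(\lambda_\ell-\lambda)\le C\|N^{-1}M-KM_w\|.$$

The same argument applies with the two operators exchanged. Equations (B7) and (B9) give $|\lambda_\ell^2-\lambda^2|=O(1/\ell)$, so $\lambda_\ell$ crosses $1$ at $w_z+O(1/\ell)$.

By the monotonicity of Eq. (5), $Q$ takes negative values exactly for $D<D_*$, where $D_*=\ell^2/(2w_z)+O(\ell)$. This proves Eq. (7).

## Appendix C: Evaluation of the coefficient

Besides Eqs. (8)–(10), we establish in each case a property needed in Appendix D:

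> $(\star)$ At $w_z$ the null space of $Q_\infty$ is one-dimensional. For its generator $c$, the ratio $\alpha_pc_p/\rho_p$ has a nonzero limit as $j\to\infty$ in each class.

We use the Chu–Vandermonde identity

$$\frac{\Gamma(j+j'+1+a)}{j!\,j'!\,\Gamma(j+1+a)\Gamma(j'+1+a)}=\sum_{k\ge0}\frac1{(j-k)!\,(j'-k)!\,k!\,\Gamma(k+1+a)}. \tag{C1}$$

In each case we combine the two classes into a complex function $\Phi$ and put $\Psi=e^{iwt}\Phi$. By Eq. (B3), the limits in $(\star)$ are the real and imaginary parts of $\Phi(1)$, up to sign.

**Exponents $0<z<1$.** Here $\delta>0$, so we may take $h=0$ and include $o$ in the product (B1) as an ordinary index. There is then no variable $\xi$, and the duplication formula gives

$$\rho_{j,\pm}=\mp\frac1{S\,j!\,\Gamma(j+1\pm z)}.$$

Including or deleting one exponent changes the large-$j$ residues by a factor tending to $-1$, so this does not affect $(\star)$.

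With $\Phi=\phi_0-i\phi_1$ we have $\eta_jc_p=\rho_p\operatorname{Re}\int_0^1i^jt^{\alpha_p-1}\Phi\,dt$. Equation (C1) then yields

$$Q_\infty=\|\Psi\|^2-\frac1S\sum_{k,\pm}\frac{\big(\operatorname{Re}\int_0^1i^k(wt)^{k+(1\pm z)/2}\,\Psi\,dt/t\big)^2}{k!\,\Gamma(k+1\pm z)}.$$

The real part of $\Psi$ couples only to even $k$, which gives the kernel (10) after rescaling. The imaginary part couples only to odd $k$.

If the even operator has norm at most one, its term $(0,-)$ alone forces $w^{1-z}\le S\,\Gamma(2-z)\le1$. The odd operator then has trace at most

$$\frac12+\frac13+\sum_{k\ge3}\frac1{k\,k!\,(k-1)!}<1 .$$

The threshold is therefore set by Eq. (10). This kernel is positive, so its top eigenvalue is simple and its eigenfunction has $\Psi(1)>0$. Since $\Phi(1)=e^{-iw_z}\Psi(1)$ and $0<w_z\le1$, property $(\star)$ holds.

**The relativistic chain.** For $z=1$, both classes have $\mathcal B(\zeta)=\Gamma(1+\zeta)/\Gamma(1-\zeta)$. Thus $\beta=1$ and $\sigma=h-2\gamma_E$. Set

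$$\Phi=\xi-\phi_0-i\phi_1,\qquad Z_k=\eta_kc_{k,-}-i\eta_{k-1}c_{k-1,+}.$$

Equations (B3) and (B8) become

$$Z_0=\xi,\qquad Z_k=\frac{i^k}{k!\,(k-1)!}\int_0^1t^{k-1}\Phi\,dt,\qquad M_w=h\xi^2+\mathrm{f.p.}\!\int_0^\infty e^{-y/w}\Big|\sum_kZ_ky^k\Big|^2\frac{dy}y .$$

The cross terms with $Z_0$ sum to $2\xi\operatorname{Re}\int_0^1(\Psi-\Phi)\,dt/t$. Applying Eq. (C1) with $a=1$ to the remaining terms gives

$$Q_\infty=-(\log w+\gamma_E)\xi^2+\int_0^1\big(|\Psi-\xi|^2-\bar\Psi\,\mathcal T\Psi\big)\frac{dt}t, \tag{C2}$$

where

$$\mathcal T\Psi(t)=\sum_{k\ge1}\frac{w^{2k}t^k}{k!\,(k-1)!}\int_0^1t'^{\,k-1}\Psi(t')\,dt'.$$

Put $X=2w$, and evaluate Bessel functions at $X$ unless indicated. The functions $\psi_a(t)=(1-t)^{a/2}J_a(X\sqrt{1-t})$ satisfy

$$\sum_{a\in\mathbb Z}\zeta^a\psi_a=e^{w(\zeta(1-t)-1/\zeta)},\qquad \psi_a'=-w\psi_{a-1},\qquad \mathcal T\psi_a=(-1)^a\psi_{-a}-J_a\quad(a\ge0). \tag{C3}$$

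In the last identity both sides vanish at $t=0$. Termwise beta integrals show that both have derivative $\sum_kw^{2k+a+2}(t-1)^k/[k!\,(k+a+1)!]$.

For $X<j_{0,1}$ we have $0<\psi_0\le1$ and $\mathcal T\psi_0\le(1-J_0)\psi_0$. The Schur test gives $\|\mathcal T\|<1$. At fixed $\xi$, the unique minimizer of Eq. (C2) is therefore $\Psi=\xi\psi_0/J_0$, and

$$\min Q_\infty=-\frac{\xi^2}{J_0}\Big[(\log w+\gamma_E)J_0+\int_0^1(\psi_0-J_0)\frac{dt}t\Big]=-\frac\pi2\frac{Y_0}{J_0}\,\xi^2 .$$

The last step is the standard series for $Y_0$, since $\int_0^1[(1-t)^k-1]\,dt/t=-\sum_{l=1}^k1/l$.

As $y_{0,1}<j_{0,1}$, this proves Eq. (8). Property $(\star)$ follows because $\Phi(1)$ is a nonzero real multiple of $e^{-iy_{0,1}/2}$. If $\xi=0$ is imposed, the first null vector is instead $\psi_0$ at $X=j_{0,1}$.

**The exponent $z=3$.** The two classes now have exponents $\{0,2,3,\dots\}$ and $\{1,2,\dots\}$. These are the $z=1$ sets with one exponent deleted. Deleting an index takes a Schur complement of $\mathsf C_L^{-1}$. This commutes with the limit and restricts the limiting form to the hyperplane on which that coefficient vanishes.

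With $Z_k=\eta_{k+1}c_{k+1,-}+i\eta_{k-2}c_{k-2,+}$, we therefore recover Eq. (C2) subject to $\operatorname{Im}Z_1=0$. Equivalently,

$$\operatorname{Re}\Lambda(\Psi)=0,\qquad \Lambda(\Psi)=\int_0^1e^{-iwt}\Psi\,dt .$$

Let $\Psi_1=\sum_{a\ge1}a(-i)^a\psi_a$. Equation (C3) and the Bessel recurrence give

$$(1-\mathcal T)\Psi_1=iwt\,e^{iwt-iX}+\Psi_1(0),\qquad \Psi_1(0)=-w(iJ_0+J_1).$$

For $X<j_{0,1}$ it follows that

$$\Psi_2:=(1-\mathcal T)^{-1}(te^{iwt})=e^{iX}\Big[\frac{\Psi_1}{iw}+\frac{J_0-iJ_1}{J_0}\psi_0\Big].$$

Repeated integration by parts gives $\Lambda((-i)^a\psi_a)=\frac iw\sum_{b>a}(-i)^bJ_b$. Summing with the generating function, we find

$$\Lambda(\psi_0)=\frac{i(e^{-iX}-J_0)}X,\qquad \Lambda(\Psi_1)=\frac{e^{-iX}-J_0+iJ_1}2,\qquad \Lambda(\Psi_2)=\frac{J_1}{XJ_0}.$$

The unique constrained minimizer at fixed $\xi$ is thus $\Psi=\xi(\psi_0/J_0-\Psi_2\sin X/J_1)$. It gives

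$$\min Q_\infty=\frac{\sin^2X-\frac\pi2XJ_1Y_0}{XJ_0J_1}\,\xi^2,\qquad \Phi(1)=\xi e^{iX/2}\,\frac{J_1\cos X-J_0\sin X}{J_0J_1}.$$

The first numerator is positive at $X=\pi/2$, where $J_1<0.6$ and $Y_0<0.5$. At $j_{0,1}$ it equals $-\cos^2X<0$, by the Wronskian identity. Hence the threshold lies in $(\pi/2,j_{0,1})$, which proves Eq. (9). On that interval $J_1\cos X-J_0\sin X<0$, so $(\star)$ holds.

## Appendix D: Proof of the Gaussian profile

We treat $u$. The proof for $v$ uses the other type and is identical. The symbols $\lesssim$ and $\gtrsim$ allow constants and powers of $\log\ell$. Write

$$\|c\|_N^2=N[c],\qquad \mathcal R_L=\sqrt L\,(1+\sqrt2)^{2L},\qquad \mathcal R=\mathcal R_\ell,\qquad L_2=\ell-\lceil\log^2\ell\rceil .$$

The ratio $\mathcal R_{L_2}/\mathcal R$ decays faster than any power of $\ell$.

**Concentration of the coefficients.** Put $r_p=\ell^{2\alpha_p}R_p$. Stirling's formula in Eq. (B1) gives $|r_p|\asymp e^{L\Sigma(\alpha_p/L)}$, where

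$$\Sigma(y)=(1+y)\log(1+y)-(1-y)\log(1-y)-2y\log y .$$

This holds uniformly on compact subsets of $0<y<1$. Near the ends it holds as an upper bound, up to powers of $L$. The function $\Sigma$ is strictly concave, with maximum $2\log(1+\sqrt2)$ at $y=1/\sqrt2$. Hence

$$|r_p|\le C(1+\sqrt2)^{2L}e^{-(j-L/\sqrt2)^2/(CL)}, \tag{D1}$$

and $|r_p|\asymp(1+\sqrt2)^{2L}$ for $|j-L/\sqrt2|\le\sqrt L$. Away from the ends, the sign is constant within each class and type.

**Reduction to one shape.** Fix a class and type, and define

$$\mathcal P(s)=\sum_p\ell^{2\alpha_p}c_ps^j,\qquad \Pi(s)=\frac{\sum_pr_ps^j}{\sum_pr_p}.$$

Suppose $\mathsf C_L[c]\le1$. By Eq. (B3), $\ell^{2\alpha_p}c_p=r_p\Theta(\alpha_p)$ for $p\ne o$, where $\Theta=O(\alpha^{-1/2})$ and $\Theta'=O(\alpha^{-3/2})$. The absolute values of the coefficients of $\mathcal P$ therefore sum to at most $C\mathcal R_L\ell^{-1/2}$. Apart from the negligible term $p=o$,

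$$\mathcal P(s)-\mathcal P(1)\Pi(s)=\sum_pr_p\big[\Theta(\alpha_p)-\Theta(L/\sqrt2)\big]\big[s^j-\Pi(s)\big].$$

Using $|s^j-s^{j'}|\le|j-j'|(1-s)s^{\min(j,j')}$ and Eq. (D1), we obtain

$$|\mathcal P(s)-\mathcal P(1)\Pi(s)|\le C\mathcal R_L\ell^{-1/2}(1-s)\big(s^{L/2}+e^{-\ell/C}\big).$$

By Eq. (B6), this estimate applies when $\|c\|_N\le1$. In the class $\chi=0$ we apply it to $c$. In the class $\chi=1$ we apply it to $Ec$, whose polynomial vanishes at $s=1$, and then divide by $\sqrt{1-s^2}$.

Let $\mathcal A(c)=\mathcal P(1)$ in the class $\chi=0$. Let $u^0$ be the vector represented by $\Pi$ in that class, with $L=\ell$. Integration over $k$ gives

$$\|u-\mathcal A(c)u^0\|\le C\mathcal R\ell^{-5/4}\|c\|_N,\qquad |\mathcal A(c)|\le C\mathcal R\ell^{-1/2}\|c\|_N . \tag{D2}$$

If $c$ lies in the truncation at $L_2$, both $\|u\|$ and $|\mathcal A(c)|$ are at most $C\mathcal R_{L_2}\|c\|_N$.

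At $k=\pi+\theta/\sqrt\ell$, Eq. (D1) gives $\Pi(\sin\frac k2)\to e^{-\theta^2/(8\sqrt2)}$. It also gives the dominating bound $|\Pi(s)|\le C(s^{\ell/2}+e^{-\ell/C})$. By Parseval's identity, $\|u^0\|\asymp\ell^{-1/4}$ and $u^0$ has the shape (11). It remains to show that this shape dominates the entangled mode.

**The mode near the threshold.** By $(\star)$ and the norm convergence in Appendix B, the eigenvalue $1$ of $N^{-1}M$ at $D_*$ is simple and uniformly isolated. Let $c^*$ be its eigenvector, with $\|c^*\|_N=1$. Up to sign, it converges in $\mathcal X$ to the generator in $(\star)$.

Moving from $D_*$ to $d_*+\ell$ changes $M$ by $O(\ell^{-2})$. At $d_*$, the form $Q$ therefore has exactly one negative direction. Every $c$ with $Q<0$ and $\|c\|_N=1$ satisfies $\|c-c^*\|_N\le C/\ell$, after a choice of sign.

Put $\mu=Mc^*$ at $D_*$, so that $c^*=N^{-1}\mu$. The entry bounds on $M$ give $|\mu_p|\le C^{j+1}j!$. The $N$-orthogonal projection of $c^*$ onto the truncation at $L_2$ is $N_{L_2}^{-1}\mu$. By Eq. (B7), the remainder has squared norm $(N^{-1}-N_{L_2}^{-1})[\mu]\lesssim1/\ell$. Equation (D2) now gives

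$$\|u-\mathcal A(c^*)u^0\|\lesssim\mathcal R\ell^{-7/4}.$$

Thus Eq. (11) follows once we prove

$$|\mathcal A(c^*)|\gtrsim\mathcal R\ell^{-5/4}. \tag{D3}$$

**Isolating one column.** Work in the class $\chi=0$ and number its indices by increasing exponent. Let $\mathbf e$ be the functional $c\mapsto c_1$. The entry $g_1$ is nonzero, since it equals $-\beta/\sigma$ or $\rho_1$. We can therefore write

$$\mu=\vartheta\,\mathbf e+\mu^\perp,\qquad g\cdot\mu^\perp=0 .$$

By Eq. (B2), the limit in $(\star)$ is the limiting value of $g\cdot\mu$. Hence $|\vartheta|\ge1/C$.

Equation (B6) and the bound on $\mu_p$ give

$$(N^{-1}-N_{L_2}^{-1})[\mu^\perp]\le(\mathsf C_\ell^{-1}-\mathsf C_{L_2-2}^{-1})[\mu^\perp]+O(\ell^{-4}).$$

Add the missing indices one at a time. Adding $p$ increases $\mathsf C^{-1}[\mu^\perp]$ by $(\mathsf C^{-1}\mu^\perp)_p^2/(\mathsf C^{-1})_{pp}$, computed in the enlarged truncation. Equations (B2) and (B4) give

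$$(\mathsf C^{-1}\mu^\perp)_p=\frac{R_p}{\alpha_p}\Big[g\cdot\mu^\perp+O\Big(\frac{\log^2\ell}\ell\Big)\Big],\qquad (\mathsf C^{-1})_{pp}\ge\frac{R_p^2}{2\alpha_p}.$$

The total increase is $\lesssim\ell^{-3}$. By Eq. (D2), $|\mathcal A(N^{-1}\mu^\perp)|\lesssim\mathcal R\ell^{-2}$. It therefore suffices to prove the bound (D3) for

$$\mathcal A(N^{-1}\mathbf e)=\sum_{p\text{ of the chosen type}}\ell^{2\alpha_p}(N^{-1})_{p1}. \tag{D4}$$

**Absence of cancellations.** We use three standard facts [15,16].

1. A matrix is strictly totally positive if all minors with consecutive rows and columns that meet the first row or column are positive.
2. The Cholesky factor of a symmetric strictly totally positive matrix is totally nonnegative.
3. The inverse of an invertible totally nonnegative matrix becomes totally nonnegative after multiplying its $(i,p)$ entry by $(-1)^{i+p}$.

For $N$, the minors in the first fact that contain the $(1,1)$ entry are leading principal minors. They are positive because $N>0$. The others involve only convergent integrals. By Andréief's identity, each is an integral of a product of two positive generalized Vandermonde determinants. Hence $N$ is strictly totally positive.

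Let $F^{(i)}$ be the Gram–Schmidt orthonormal vectors for $N$. Then $(-1)^{i+p}F^{(i)}_p$ is totally nonnegative, and

$$(N^{-1})_{p1}=(-1)^{p+1}\sum_i|F_p^{(i)}F_1^{(i)}| .$$

The two types interlace away from the ends. All terms of Eq. (D4) thus have the same sign, except for end terms that are exponentially small relative to $\mathcal R$.

Take the truncations at $L_2$ and at $L_1=\ell-k_0$ to be initial segments. By Eqs. (B5) and (B7), a large constant $k_0$ ensures $(N^{-1}-N_{L_1}^{-1})_{11}\ge1/\ell$. Equation (B7) also gives $|F_1^{(i)}|\le C\ell^{-1/2}$ for each $i$ between the two truncations. For such $i$, nonnegativity of the $2\times2$ minors implies

$$|(N^{-1})_{p1}|\ge\frac{|F_p^{(i)}|}{|F_1^{(i)}|}\sum_{i'>i}\big(F_1^{(i')}\big)^2\ge\frac{|F_p^{(i)}|}{C\sqrt\ell}.$$

Squaring and summing over these $O(\log^2\ell)$ values of $i$ gives

$$(N^{-1})_{p1}^2\gtrsim\ell^{-1}\,(N_{L_1}^{-1}-N_{L_2}^{-1})_{pp}. \tag{D5}$$

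**A lower bound on the diagonal.** Let $\alpha'$ and $\alpha''$ be the two largest exponents in the truncation at $L_1$. Consider the test function

$$\mathcal H(s)=\sum_{p\ne o}\frac{\ell^{3/2}\,r_p\,s^{\alpha_p}}{(\alpha'+\alpha_p)(\alpha''+\alpha_p)},\qquad \int_0^1\mathcal H(s)s^{\zeta-1}ds=\frac{\ell^{3/2-2\zeta}\,\mathcal B_{L_1}(\zeta)}{(\alpha'-\zeta)(\alpha''-\zeta)} .$$

On the imaginary axis $|\mathcal B_{L_1}|=1$. Plancherel's theorem and Mellin inversion give $\int_0^1\mathcal H^2ds/s\le C$ and $|\mathcal H|\le C\sqrt\ell$. Splitting the integral (6) at $s=1-1/\ell$ shows that the squared $N$-norm of this test vector is at most $C\sqrt\ell$.

Since $(N_{L_1}^{-1})_{pp}\ge c_p^2/N[c]$ for every vector in the truncation, we obtain

$$\ell^{4\alpha_p}(N_{L_1}^{-1})_{pp}\ge\ell^{-3/2}(1+\sqrt2)^{4\ell}/C\qquad\text{for } |j-\ell/\sqrt2|\le\tfrac12\sqrt\ell .$$

The corresponding quantity for $L_2$ is at most $C\mathcal R_{L_2}^2$, by Eqs. (B2), (B6) and (D1), and is negligible.

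By Eq. (D5), each of the $\asymp\sqrt\ell$ central terms in Eq. (D4) is $\gtrsim\ell^{-5/4}(1+\sqrt2)^{2\ell}$ in magnitude. They have a common sign, so Eq. (D3) follows. This proves Eqs. (11) and (12).
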